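# The Minimal Rank Completion of Chordal Partial Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of minimal rank completion: choosing the unknown entries of a partially specified matrix so that its rank is as small as possible. Cohen, Johnson, Rodman and Woerdeman conjectured in 1989 that, when the known entries form a chordal bipartite graph, the minimal rank is already forced by a triangular part of the data. We prove this conjecture over every field. The minimal rank is the length of a longest path in an explicit weighted graph, and a completion attaining it can be built in polynomially many field operations. We decide when the minimal completion is unique, and show that the construction generates all completions. For partial Hermitian matrices on strongly chordal graphs, we determine the least possible numbers of positive and of negative eigenvalues, and prove that one completion attains both. No genericity or invertibility is assumed. We end with an extension to kernels on infinite sets.

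**Contents.** 1. Introduction · 2. Background and Notation · 3. The Minimal Completion · 4. Simultaneous Minimality and Inertia · 5. Conditions for a Unique Minimal Completion · 6. The Set of All Completions · 7. Beyond Finite Matrices · 8. Proofs

## 1. Introduction

Let $A$ be a matrix with rows $I$ and columns $J$, whose entries are known only on a set $\Omega\subseteq I\times J$. A matrix that agrees with $A$ on $\Omega$ is a *completion*. How small can the rank of a completion be? Can this number be read off from the known entries, and attained by an explicit procedure? When is it attained only once? If $A$ is Hermitian, how few negative eigenvalues can a Hermitian completion have?

For arbitrary $\Omega$ the first question is NP-hard (Peeters [16]), so one looks for the patterns on which it has a good answer. The basic case is that of *triangular* patterns, which arises in the realisation of linear systems. Woerdeman [19, 20] found a formula for their minimal rank, and Kaashoek & Woerdeman [14] treated uniqueness. Each triangular subset of a general pattern thus gives a computable lower bound. Cohen, Johnson, Rodman & Woerdeman [6] observed that a chordless cycle of length at least six, in the bipartite graph with edge set $\Omega$, can make all these bounds fall short. They conjectured that there is no other obstruction.

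> **Minimal rank conjecture [6].** If $\Omega$ is chordal bipartite, then the minimal rank of every partial matrix on $\Omega$ is the maximum of the minimal ranks of its triangular subpatterns.

This is the counterpart for rank of the theorem of Grone et al. [9], by which chordal graphs are the patterns where positive semidefinite completability can be checked on cliques.

Woerdeman [21] proved the conjecture for banded patterns. Two further results allow every chordal bipartite pattern, but restrict the entries. Bernstein, Blekherman & Sinn [3] settled the case of generic entries. Partial identity matrices, whose minimal rank is the length of an optimal linear index code [2], are covered by a theorem of Yi et al. [22] on interference networks. Cycles, the simplest excluded patterns, were studied by Cohen & Pereira [7] and Grossmann & Woerdeman [10]. As far as we know, the conjecture itself has remained open. In the Hermitian problem, Johnson & Rodman [12] described the possible inertias on chordal graphs under nonsingularity assumptions, and Cohen & Dancis [5] studied block band matrices with singular blocks.

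We prove the conjecture by a construction that also computes the minimal rank (Section 3). The resulting completion minimises the ranks of many blocks of columns at once. This yields the minimal inertia on strongly chordal graphs, by a formula that fails on every other graph (Section 4). We then characterise uniqueness (Section 5), describe all completions (Section 6), and pass to kernels (Section 7). All proofs are in Section 8.

The method shares its stepwise form with that of Waghmare & Panaretos [18]. To complete a covariance kernel on a chain of overlapping squares, they attach to each square its reproducing kernel Hilbert space and glue these spaces, two at a time, along the space of the overlap. The unknown entries then appear as inner products. We also add one space at a time, with the column space of a known rectangle in place of the Hilbert space, but there are two differences. First, their canonical gluing makes the parts not explained by the overlap orthogonal, which uses up new dimensions at each step. We must reuse dimensions, so we fix all of them in advance by a longest path computation. Second, our patterns are not chains, so each new space is inserted between two existing ones. The order of insertion comes from the theory of totally balanced matrices [1, 11, 15].

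## 2. Background and Notation

Let $\mathbb F$ be a field. Until Section 7, the sets $I$ and $J$ are finite. A *partial matrix* on the *pattern* $\Omega\subseteq I\times J$ is a function $A:\Omega\to\mathbb F$. The least rank of a completion is denoted by $\operatorname{mr}(A)$, and submatrices by $A[R,C]$. The *supports* of row $i$ and column $j$ are
$$J_i=\{j:(i,j)\in\Omega\},\qquad I_j=\{i:(i,j)\in\Omega\}.$$

A pattern is *triangular* if its row supports are totally ordered by inclusion. The *triangular minimal rank* is
$$\operatorname{tmr}(A)=\max\{\operatorname{mr}(A|_T):T\subseteq\Omega\text{ triangular}\}.$$

**Definition 2.1 (Chordal Bipartite Pattern).** The pattern $\Omega$ is *chordal bipartite* if the bipartite graph on $I\sqcup J$ with edge set $\Omega$ has no induced cycle of length six or more.

Examples include forests and all patterns whose row supports are intervals, in particular bands. The class is closed under transposition and under deleting or duplicating rows and columns. Hence block matrices need no separate treatment.

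We use the following theorem of Anstee & Farber [1], Hoffman, Kolen & Sakarovitch [11] and Lubiw [15]. A pattern is chordal bipartite if and only if $I$ and $J$ can be linearly ordered so that
$$i<i',\quad j<j',\quad (i,j),(i,j'),(i',j)\in\Omega\quad\Longrightarrow\quad(i',j')\in\Omega. \tag{$\Gamma$}$$
Such orders can be found in polynomial time. We picture rows as increasing downwards and columns as increasing to the right.

For $C\subseteq J$, let $C^\circ=\{i:C\subseteq J_i\}$ be the set of rows that are known throughout $C$, and let
$$\mathscr H_C\subseteq\mathbb F^{C^\circ}\quad\text{be the column space of }A[C^\circ,C].$$
This space is zero if $C$ or $C^\circ$ is empty. If $C\subseteq D$, then $D^\circ\subseteq C^\circ$, and restriction to $D^\circ$ maps $\mathscr H_C$ into $\mathscr H_D$. The image has codimension
$$w(C,D)=\operatorname{rank}A[D^\circ,D]-\operatorname{rank}A[D^\circ,C].$$

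The lower bounds supplied by triangular patterns can be put in an elementary form.

**Definition 2.2 (Visible Independence).** A sequence of columns $j_1,\dots,j_m$ is *visibly independent* if, for each $k$, column $j_k$ is not a linear combination of columns $j_1,\dots,j_{k-1}$ on the rows $\{j_1,\dots,j_k\}^\circ$. The greatest length of such a sequence in $C\subseteq J$ is denoted by $\beta(C)$.

Subsequences of a visibly independent sequence are visibly independent. The next lemma holds for every pattern.

**Lemma 2.3.**

(a) Every completion $B$ satisfies $\operatorname{rank}B[I,C]\ge\beta(C)$ for all $C\subseteq J$. Moreover, $\beta(J)\le\operatorname{tmr}(A)\le\operatorname{mr}(A)$.

(b) If $C\subseteq D$, then $\beta(D)\ge\beta(C)+w(C,D)$.

## 3. The Minimal Completion

To find a completion of rank at most $r$ is to find vectors $y_j$ in a space $V$ of dimension $r$, and functionals $x_i\in V^*$, with $x_i(y_j)=A_{ij}$ on $\Omega$. We will first place subspaces of $V$ that can hold whole groups of columns. The individual vectors are chosen only at the end.

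**Definition 3.1 (Model).** A *model* of $C\subseteq J$ in $V$ is a pair $M=(Y,\varphi)$, where $Y\subseteq V$ is a subspace and $\varphi:Y\to\mathscr H_C$ is a linear surjection. Its dimension is $\dim Y$. If $M'=(Y',\varphi')$ is a model of $D\supseteq C$, we write $M\preceq M'$ when
$$Y\subseteq Y'\qquad\text{and}\qquad\varphi'(y)=\varphi(y)|_{D^\circ}\quad\text{for all }y\in Y.$$

The relation $\preceq$ is transitive, and the zero model of $\emptyset$ lies below every model. We begin with a single gluing step. Whether it can be performed depends only on dimensions, and not on how the given models were chosen.

**Lemma 3.2 (Insertion Between Two Models).** Let $C\subseteq D\subseteq E$, and let $M_C\preceq M_E$ be models of $C$ and $E$. There is a model $M_D$ of $D$ of dimension $n$ with $M_C\preceq M_D\preceq M_E$ if and only if
$$\dim M_C+w(C,D)\le n\le\dim M_E-w(D,E).$$

To iterate this step, let $\Omega$ be chordal bipartite and fix orders satisfying $(\Gamma)$. We form a directed graph with nodes $\Omega\cup\{\mathsf s,\mathsf t\}$. For $e=(i,j)\in\Omega$, define:

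- $e^-$ to be the next known entry to the right of $e$ in row $i$, or $\mathsf s$ if there is none;
- $e^+$ to be the next known entry below $e$ in column $j$, or $\mathsf t$ if there is none.

The arcs are $e^-\to e$ and $e\to e^+$ for each $e\in\Omega$, together with $\mathsf s\to\mathsf t$. Arcs between entries run left or down, so the graph is acyclic. To the nodes we attach the column sets
$$C_{\mathsf s}=\emptyset,\qquad C_{(i,j)}=\{j'\in J_i:j'\ge j\},\qquad C_{\mathsf t}=J.$$
Clearly $C_{e^-}\subseteq C_e$, and $(\Gamma)$ gives $C_e\subseteq C_{e^+}$. We can therefore give each arc $u\to v$ the weight $w(C_u,C_v)$.

A *potential* is an integer function $b$ on the nodes with $b(\mathsf s)=0$ and
$$b(v)\ge b(u)+w(C_u,C_v)\qquad\text{for every arc }u\to v.$$
The least potential is $b_\star$, where $b_\star(v)$ is the largest weight of a path from $\mathsf s$ to $v$.

> **Algorithm 1: Completion by Successive Insertions.** Let $b$ be a potential and put $V=\mathbb F^{b(\mathsf t)}$.
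>
> 1. Let $M_{\mathsf s}$ be the zero model of $\emptyset$, and let $M_{\mathsf t}$ be a model of $J$ with underlying space $V$.
> 2. Run through $\Omega$ from the last row to the first, and from right to left in each row. At the entry $e$, choose a model $M_e=(Y_e,\varphi_e)$ of $C_e$, of dimension $b(e)$, with $M_{e^-}\preceq M_e\preceq M_{e^+}$.
> 3. For each column $j$, let $u$ be its topmost known entry, and choose $y_j\in Y_u$ with $\varphi_u(y_j)=A[C_u^\circ,j]$.
> 4. For each row $i$, let $v$ be its leftmost known entry, and choose $x_i\in V^*$ that agrees on $Y_v$ with the $i$-th coordinate of $\varphi_v$.
> 5. For rows and columns with no known entry, choose $x_i$ and $y_j$ freely. Output $B=(x_i(y_j))$.

**Theorem 3.3 (Completion from a Potential).** For every potential $b$, each step of Algorithm 1 can be carried out whatever the earlier choices were. The output is a completion of $A$ of rank at most $b(\mathsf t)$.

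Running the algorithm with $b_\star$ settles the conjecture.

**Theorem 3.4 (The Minimal Rank Conjecture).** Every partial matrix $A$ on a chordal bipartite pattern, over any field, satisfies
$$\operatorname{mr}(A)=\operatorname{tmr}(A)=\beta(J)=b_\star(\mathsf t).$$

As noted in [6], the hypothesis cannot be weakened. Suppose that $\mathbb F$ has an element $a\neq0,1$ and that $\Omega$ has an induced cycle of length at least six. Put $a$ on one edge of the cycle, $1$ on its other edges, and $0$ elsewhere in $\Omega$. No completion has rank one. A triangular subpattern omits an edge of the cycle, and so does have a completion of rank one.

**Example 3.5 (An Arrow Pattern).** The pattern of
$$A=\begin{pmatrix}1&?&?&1\\?&1&?&0\\?&?&1&0\\0&1&0&0\end{pmatrix}$$
satisfies $(\Gamma)$, and no reordering makes it a band. Every fully known submatrix has rank at most one. Nevertheless the columns $4,3,2$ are visibly independent, so $\operatorname{mr}(A)\ge3$. Equality is attained by making the second row equal to the fourth.

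Such gaps come from singular data. If all fully known square submatrices are invertible, then $\beta(J)$ is just the size of the largest one, and Theorem 3.4 gives the generic result of [3].

**Corollary 3.6.** Let $\Omega$ be chordal bipartite.

(a) The minimal rank, and a completion attaining it, can be computed in polynomially many field operations.

(b) The minimal rank does not change when the field is enlarged.

(c) If $\mathbb F$ is finite then, for arbitrary functions $f_i$, the system
$$\sum_{j\in J_i}A_{ij}z_j=f_i(z|_{J\setminus J_i}),\qquad i\in I,$$
has at most $|\mathbb F|^{|J|-\operatorname{mr}(A)}$ solutions $z\in\mathbb F^J$.

For these patterns, part (c) is the bound conjectured by Jukna & Schnitger [13] in their work on circuit complexity, with no loss in the exponent.

## 4. Simultaneous Minimality and Inertia

The least potential minimises more than the total rank. Call a set of columns *closed* if it is $J$ or an intersection of row supports.

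**Theorem 4.1 (Simultaneous Minimality).** Let $B_\star$ be any output of Algorithm 1 for the potential $b_\star$. For every closed set $C$ and every completion $B$,
$$\operatorname{rank}B_\star[I,C]=\beta(C)\le\operatorname{rank}B[I,C].$$

We apply this to Hermitian matrices. Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$, let $I=J$, and let $\Omega$ consist of the diagonal and the edges, in both directions, of a graph $G$ on $I$. Assume that $A_{ji}=\overline{A_{ij}}$ on $\Omega$.

A graph is *chordal* if it has no induced cycle of length four or more. A *sun* consists of a clique $v_1,\dots,v_m$, with $m\ge3$, and further vertices $u_1,\dots,u_m$, where $u_k$ is adjacent exactly to $v_k$ and $v_{k+1}$, with indices modulo $m$. Farber [8] proved that $\Omega$ is chordal bipartite if and only if $G$ is chordal and has no induced sun. Such graphs are called *strongly chordal*. They include trees and interval graphs, and hence all block band patterns.

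Write $\pi(H)$ and $\nu(H)$ for the numbers of positive and negative eigenvalues of a Hermitian matrix $H$. With $K$ ranging over the maximal cliques of $G$, and $A_K=A[K,K]$, define
$$\pi_\star=\max_K\{\beta(K)-\nu(A_K)\},\qquad\nu_\star=\max_K\{\beta(K)-\pi(A_K)\}.$$

**Theorem 4.2 (Minimal Inertia).**

(a) Every Hermitian completion $H$ has $\pi(H)\ge\pi_\star$ and $\nu(H)\ge\nu_\star$.

(b) If $G$ is strongly chordal, one Hermitian completion attains both bounds. In particular, the least rank of a Hermitian completion is $\pi_\star+\nu_\star$.

(c) If $G$ is not strongly chordal, it carries a real partial symmetric matrix all of whose Hermitian completions have $\nu(H)>\nu_\star$.

**Example 4.3 (A Singular Overlap).** Both known blocks of
$$\begin{pmatrix}1&0&?\\0&0&1\\?&1&0\end{pmatrix}$$
have one positive eigenvalue. For $K=\{1,2\}$, however, $\beta(K)=2$ and $\nu(A_K)=0$. Every Hermitian completion therefore has at least two positive eigenvalues.

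For positive semidefinite data, chordality of $G$ suffices [9]. Part (c) shows that indefinite data need the stronger hypothesis.

## 5. Conditions for a Unique Minimal Completion

We return to an arbitrary field, and let $r=\operatorname{mr}(A)\ge1$. A *pivot block* is a fully known invertible $r\times r$ submatrix $A[R,C]$. A row $i$ is *removable* if some pivot block has $i\notin R$ and $C\subseteq J_i$. Removable columns are defined symmetrically.

**Theorem 5.1 (Unique Minimal Completion).** Let $\Omega$ be chordal bipartite and let $|\mathbb F|\ge3$. The following are equivalent:

(I) $A$ has exactly one completion of rank $r$.

(II) $A$ can be reduced to a pivot block by deleting rows and columns one at a time, each being removable when it is deleted.

Thus uniqueness occurs only when a single known block generates the whole matrix. This parallels the criterion of [18] for covariance kernels, where the process on one interval determines the rest. The proof gives a test for (II) that uses polynomially many field operations.

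The field with two elements must be excluded. Over that field, a $2\times2$ matrix with ones on the diagonal and unknown entries elsewhere satisfies (I) but not (II).

## 6. The Set of All Completions

The choices left open in Algorithm 1 account for all the freedom in the problem.

**Theorem 6.1 (Description of All Completions).** Let $\Omega$ be chordal bipartite and let $r\ge0$. The completions of $A$ of rank at most $r$ are exactly the outputs of Algorithm 1 for potentials with $b(\mathsf t)\le r$.

A completion is therefore specified in two stages. One first solves a system of integer difference inequalities to obtain $b$. One then makes a sequence of linear algebraic choices, none of which can obstruct a later one.

## 7. Beyond Finite Matrices

Now let $I$ and $J$ be arbitrary sets, and define the rank of a kernel $I\times J\to\mathbb F$ as the dimension of the span of its columns. The definitions of $\operatorname{mr}$, $\operatorname{tmr}$ and $\beta$ still apply, with the value $\infty$ allowed. For a Hermitian kernel, $\pi$ and $\nu$ are the suprema of their values on finite principal submatrices.

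**Theorem 7.1 (Completion of Kernels).** Let $\Omega$ be chordal bipartite and a finite union of rectangles $R\times C$. Then
$$\operatorname{mr}(A)=\operatorname{tmr}(A)=\beta(J).$$
If this number is finite and $A$ is Hermitian with known diagonal, then one Hermitian completion minimises both $\pi$ and $\nu$.

The serrated domains of [18] are covered, because their row supports are intervals. On those domains the theorem applies to kernels that need not be positive, and its first assertion to kernels that need not be symmetric.

## 8. Proofs

The subsections below follow the order of the preceding sections.

### 8.1. Background and Notation

*Proof of Lemma 2.3.* (a) Let $j_1,\dots,j_m$ be visibly independent, and put
$$T=\bigcup_{k=1}^m\{j_1,\dots,j_k\}^\circ\times\{j_1,\dots,j_k\}\subseteq\Omega.$$
Every row support of $T$ is an initial segment of the sequence, so $T$ is triangular. In any matrix that agrees with $A$ on $T$, column $j_k$ lies outside the span of columns $j_1,\dots,j_{k-1}$. These $m$ columns are therefore independent. This gives the first assertion and $\beta(J)\le\operatorname{tmr}(A)$. Finally, a completion of $A$ completes every restriction of $A$, so $\operatorname{tmr}(A)\le\operatorname{mr}(A)$.

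(b) Take a longest visibly independent sequence in $C$. Append $w(C,D)$ columns of $D$ that form a basis of $\mathscr H_D$ modulo the image of $\mathscr H_C$. Each appended column lies outside the span of its predecessors on the rows $D^\circ$. The same is then true on the larger set of rows where it and its predecessors are all known. ∎

### 8.2. The Minimal Completion

*Proof of Lemma 3.2.* Write $M_C=(Y_C,\varphi_C)$, and similarly for $D$ and $E$.

If $M_C\preceq M_D$, then $\varphi_D$ induces a surjection from $Y_D/Y_C$ onto the quotient of $\mathscr H_D$ by the image of $\mathscr H_C$. Hence
$$\dim M_D\ge\dim M_C+w(C,D). \tag{1}$$
Applying this to both inclusions proves necessity.

For sufficiency, form the external direct sum $Z=Y_C\oplus\mathbb F^{\,n-\dim Y_C}$. The map $y\mapsto\varphi_C(y)|_{D^\circ}$ on $Y_C$ has image of codimension $w(C,D)\le n-\dim Y_C$ in $\mathscr H_D$. It therefore extends to a surjection $\psi:Z\to\mathscr H_D$. It remains to embed $Z$ suitably in $Y_E$.

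Define $\chi:Z\to\mathscr H_E$ by $\chi(z)=\psi(z)|_{E^\circ}$. Since $M_C\preceq M_E$, the maps $\chi$ and $\varphi_E$ agree on $Y_C$. Since $\psi$ is onto, the image of $\chi$ has codimension $w(D,E)$. Consequently
$$\dim\ker\chi=n-\dim\mathscr H_E+w(D,E)\le\dim Y_E-\dim\mathscr H_E=\dim\ker\varphi_E.$$

Let $N=Y_C\cap\ker\chi=Y_C\cap\ker\varphi_E$. Choose complements
$$\ker\chi=N\oplus N_1,\qquad\ker\varphi_E=N\oplus N_2,\qquad Z=Y_C\oplus N_1\oplus W.$$
The last choice is possible because $N_1\cap Y_C=0$. By the preceding inequality, $\dim N_1\le\dim N_2$. Define a linear map $\iota:Z\to Y_E$ as follows:

- on $Y_C$, it is the identity;
- on $N_1$, it is an injection into $N_2$;
- on $W$, it is a lift of $\chi$ through the surjection $\varphi_E$.

Then $\varphi_E\iota=\chi$. Hence $\ker\iota\subseteq\ker\chi=N\oplus N_1$, and $\iota$ is injective on that subspace. So $\iota$ is injective, and $M_D=(\iota Z,\psi\iota^{-1})$ is a model of $D$ of dimension $n$. It lies above $M_C$ by the choice of $\psi$, and below $M_E$ because $\varphi_E\iota=\chi$. ∎

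*Proof of Theorem 3.3.* The arc $\mathsf s\to\mathsf t$ gives $b(\mathsf t)\ge w(\emptyset,J)=\dim\mathscr H_J$, so Step 1 is possible.

During Step 2 we maintain the property that $M_u\preceq M_v$ for every arc $u\to v$ between nodes already treated. Suppose that $e=(i,j)$ is next. Both $e^-$ and $e^+$ have been treated, and we claim that $M_{e^-}\preceq M_{e^+}$.

**Case 1.** If $e^-=\mathsf s$, the claim holds because $M_{\mathsf s}$ is the zero model.

**Case 2.** If $e^-\ne\mathsf s$ and $e^+=\mathsf t$, follow the arcs down the column of $e^-$ until they reach $\mathsf t$.

**Case 3.** Otherwise $e^-=(i,j')$ and $e^+=(i',j)$, with $i<i'$ and $j<j'$. By $(\Gamma)$, the entry $(i',j')$ is known. Follow the arcs down column $j'$ from $(i,j')$ to $(i',j')$, and then left along row $i'$ to $(i',j)$.

The paths in Cases 2 and 3 use only treated nodes, so transitivity proves the claim. Since $b$ is a potential,
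$$b(e^-)+w(C_{e^-},C_e)\le b(e)\le b(e^+)-w(C_e,C_{e^+}).$$
Lemma 3.2 now supplies $M_e$. Any arc at $e$ other than $e^-\to e$ and $e\to e^+$ joins it to an entry to its left or above it, which has not yet been treated. The property is therefore maintained.

Step 3 is possible because $j\in C_u$ and $\varphi_u$ is onto. Step 4 is possible because $C_v=J_i$, so that $i\in C_v^\circ$.

Finally, let $(i,j)\in\Omega$. Let $u$ be the topmost known entry of column $j$, and $v$ the leftmost known entry of row $i$. There is a path from $u$ down to $(i,j)$ and then left to $v$, so $M_u\preceq M_v$. Thus $y_j\in Y_v$ and $\varphi_v(y_j)=A[C_v^\circ,j]$. Taking the $i$-th coordinate gives $x_i(y_j)=A_{ij}$. The output is a completion, and its rank is at most $\dim V=b(\mathsf t)$. ∎

*Proof of Theorem 3.4.* Summing Lemma 2.3(b) along a path from $\mathsf s$ gives
$$b_\star(v)\le\beta(C_v)\qquad\text{for every node }v. \tag{2}$$
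Theorem 3.3, inequality (2) and Lemma 2.3(a) then yield
$$\operatorname{mr}(A)\le b_\star(\mathsf t)\le\beta(J)\le\operatorname{tmr}(A)\le\operatorname{mr}(A).\qquad∎$$

*Proof of Corollary 3.6.* (a) The graph is acyclic and has $2|\Omega|+1$ arcs. Each weight is a difference of ranks of known submatrices, so $b_\star$ can be computed as claimed. By the proof of Lemma 3.2, each insertion needs a bounded number of Gaussian eliminations, in dimension at most $|I|+|J|$.

(b) The weights are unchanged by an extension of the field.

(c) Take a visibly independent sequence $j_1,\dots,j_r$ with $r=\operatorname{mr}(A)$. Suppose that distinct solutions $z,z'$ agree outside these coordinates, and let $k$ be the largest index with $z_{j_k}\ne z'_{j_k}$. For $i\in\{j_1,\dots,j_k\}^\circ$, the vectors $z$ and $z'$ agree outside $J_i$. Subtracting the two equations gives
$$\sum_{l\le k}A_{ij_l}(z_{j_l}-z'_{j_l})=0.$$
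This contradicts visible independence. A solution is therefore determined by its other $|J|-r$ coordinates. ∎

### 8.3. Simultaneous Minimality and Inertia

*Proof of Theorem 4.1.* By Lemma 2.3(a), it suffices to show that $\operatorname{rank}B_\star[I,C]\le\beta(C)$. This is trivial for $C=\emptyset$ and has been proved for $C=J$.

Otherwise write $C=\bigcap_{k\in R}J_k$ with $R\neq\emptyset$, and put $i=\min R$ and $j=\min C$. Then $C\subseteq C_{(i,j)}$. By $(\Gamma)$, we also have $C_{(i,j)}\subseteq J_k$ for every $k\in R$. Hence $C=C_{(i,j)}$.

For $j'\in C$, there is a path from the topmost known entry of column $j'$ down to $(i,j')$, and then left to $(i,j)$. Thus $y_{j'}\in Y_{(i,j)}$. By (2),
$$\operatorname{rank}B_\star[I,C]\le\dim Y_{(i,j)}=b_\star((i,j))\le\beta(C).\qquad∎$$

For Theorem 4.2 we need two classical facts.

- *Witt's theorem* [17]. In a finite-dimensional real symmetric or complex Hermitian space with a nondegenerate form, every form-preserving linear bijection between two subspaces extends to an isometry of the whole space. The subspaces may be degenerate.
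- *The running intersection property* [4]. The maximal cliques of a chordal graph can be listed as $K_1,\dots,K_m$ so that, for each $t>1$, the set $K_t\cap(K_1\cup\dots\cup K_{t-1})$ lies in some $K_s$ with $s<t$.

*Proof of Theorem 4.2.* (a) The matrix $H$ defines a nondegenerate form on $\mathbb F^I/\ker H$. For any clique $K$, the image $U$ of $\mathbb F^K$ in this space has dimension $\operatorname{rank}H[I,K]$ and positive index $\pi(A_K)$. So $U$ contains a nonpositive subspace of dimension $\dim U-\pi(A_K)$. That subspace meets every positive definite subspace trivially, whence
$$\nu(H)\ge\operatorname{rank}H[I,K]-\pi(A_K). \tag{3}$$
Lemma 2.3(a) now gives $\nu(H)\ge\nu_\star$. Changing all signs gives $\pi(H)\ge\pi_\star$.

(b) Take $B_\star$ from Theorem 4.1; it need not be Hermitian. For $S\subseteq I$, put $L_S=\mathbb F^S\cap\ker B_\star$.

A maximal clique $K$ equals $\bigcap_{i\in K}J_i$, so it is closed, and $\dim\mathbb F^K/L_K=\beta(K)$. Also $L_K\subseteq\ker A_K$, because $B_\star[K,K]=A_K$. Hence $A_K$ induces a form on $\mathbb F^K/L_K$, with indices $\pi(A_K)$ and $\nu(A_K)$, and with radical of dimension
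$$\zeta_K=\beta(K)-\pi(A_K)-\nu(A_K).$$

Let $E$ be a nondegenerate space of signature $(\pi_\star,\nu_\star)$. By definition,
$$\pi(A_K)+\zeta_K\le\pi_\star,\qquad\nu(A_K)+\zeta_K\le\nu_\star.$$
We can therefore embed $\mathbb F^K/L_K$ in $E$. To do so, diagonalise both forms with diagonal entries in $\{1,-1,0\}$. Send the positive and negative basis vectors to distinct basis vectors of $E$ of the same sign. Send each null basis vector to the sum of an unused positive and an unused negative one. This gives a form-preserving map $f_K:\mathbb F^K\to E$ whose kernel is exactly $L_K$.

We glue these maps in a running intersection order. Suppose that $f_{K_1},\dots,f_{K_{t-1}}$ agree on their overlaps, and let
$$S=K_t\cap(K_1\cup\dots\cup K_{t-1})\subseteq K_s.$$
On $\mathbb F^S$, the maps $f_{K_t}$ and $f_{K_s}$ induce the same form and have the same kernel $L_S$. Thus $f_{K_t}(c)\mapsto f_{K_s}(c)$, for $c\in\mathbb F^S$, is a well-defined form-preserving bijection between subspaces of $E$. Extend it by Witt's theorem to an isometry $g$ of $E$, and replace $f_{K_t}$ by $gf_{K_t}$. This keeps its kernel, and makes it agree with the earlier maps.

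At the end, each coordinate vector $\delta_i$ has a single image $z_i\in E$. The Gram matrix $H$ of the $z_i$ is a Hermitian completion of $A$, with $\pi(H)\le\pi_\star$ and $\nu(H)\le\nu_\star$. Equality follows from (a).

(c) By Farber's theorem, $G$ has an induced cycle of length at least four or an induced sun. In each case we prescribe some entries symmetrically, and set all other known entries to zero. A column whose known entries all vanish cannot occur in a visibly independent sequence.

**Case 1: a cycle.** Put $1$ on its diagonal entries and on all its edges but one, and put $-1$ on the last edge. A clique $K$ contains at most two vertices of the cycle, and their columns are nonzero multiples of each other on their common rows. So $\beta(K)\le1\le\pi(A_K)$ if $K$ meets the cycle, and $\beta(K)=0$ otherwise. Hence $\nu_\star\le0$.

A positive semidefinite completion would represent the vertices of the cycle by unit vectors that are all equal, although two of them have inner product $-1$. So every Hermitian completion has $\nu(H)\ge1$.

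**Case 2: a sun.** Put $1$ on the edges $u_kv_k$ and $u_kv_{k+1}$, except for $-1$ on $u_mv_1$. Let $W=\{v_1,\dots,v_m\}$. On their common rows, two columns of $W$ either both vanish or are nonzero multiples of each other. A visibly independent sequence thus contains at most one column of $W$.

A clique $K$ contains at most one $u_k$, so $\beta(K)\le2$. If equality holds, then $K$ contains an edge $u_kv_l$, and $\pi(A_K)\ge1$. Hence $\nu_\star\le1$.

If a completion had $\operatorname{rank}H[I,W]=1$, then rows $u_1,\dots,u_{m-1}$ would force all columns of $W$ to be equal, contradicting row $u_m$. So $\operatorname{rank}H[I,W]\ge2$. Since $A_W=0$, inequality (3) gives $\nu(H)\ge2$. ∎

### 8.4. Conditions for a Unique Minimal Completion

*Proof of Theorem 5.1.* (II)⇒(I). Let $B$ be a completion of rank $r$. If row $i$ is removable by means of the pivot block $A[R,C]$, then
$$B[i,J]=A[i,C]\,A[R,C]^{-1}B[R,J].$$
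A similar formula holds for columns. Restoring the deleted rows and columns in reverse order determines all of $B$.

(I)⇒(II). We use induction on $|I|+|J|$. If $\Omega=I\times I'$ with $I'=J$, that is, if every entry is known, choose any pivot block and delete everything else. Assume from now on that some entry is unknown.

Write the unique completion as $(x_k(y_l))$, where the $y_l$ span $V=\mathbb F^r$ and the $x_k$ span $V^*$. Then
$$\{y_l:l\in J_k\}\text{ spans }V\text{ for all }k,\qquad\{x_k:k\in I_l\}\text{ spans }V^*\text{ for all }l. \tag{4}$$
Indeed, a nonzero functional vanishing on the first family could be added to $x_k$ to give a second completion of rank at most $r$. The other assertion is symmetric.

Order the rows and columns as in $(\Gamma)$. Let $i$ be the first row, and let $j$ be the first column of $J_i$, which is nonempty by (4). Then $(\Gamma)$ gives
$$I_j\times J_i\subseteq\Omega. \tag{5}$$

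**Case 1: the $x_k$ with $k\in I_j\setminus\{i\}$ span $V^*$.** By (4) and (5), the submatrix $A[I_j\setminus\{i\},J_i]$ is fully known and has rank $r$. It contains a pivot block $A[R,C]$, so row $i$ is removable.

On all of $J_i$, row $i$ is a linear combination of the rows in $R$. The same combination extends any completion of the matrix without row $i$ to a completion of $A$ of equal rank. The smaller matrix therefore has minimal rank $r$ and satisfies (I). The induction hypothesis applies to it.

**Case 2: the $y_l$ with $l\in J_i\setminus\{j\}$ span $V$.** The same argument applies to column $j$.

**Case 3: neither family spans.** By (4), there are $\xi\in V^*$ and $\eta\in V$ with
$$\xi(y_j)=x_i(\eta)=1,\qquad\xi(y_l)=0\ \ (l\in J_i\setminus\{j\}),\qquad x_k(\eta)=0\ \ (k\in I_j\setminus\{i\}).$$
Put $c=\xi(\eta)$. Since $|\mathbb F|\ge3$, there is $t\ne0$ with $1+ct\ne0$. Let $s=-t/(1+ct)$. Replace $x_i$ by $x_i+t\xi$ and $y_j$ by $y_j+s\eta$. The entry $(i,j)$ changes by $t+s+cts=0$, and no other known entry changes.

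By (I), no entry at all changes. As $s,t\neq0$, this means that $\xi(y_l)=0$ for every $l\ne j$ and $x_k(\eta)=0$ for every $k\ne i$. By (4), every row support must then contain $j$, and every column support must contain $i$. Thus $I_j=I$ and $J_i=J$. By (5), every entry is known, contrary to assumption. This case does not occur. ∎

### 8.5. The Set of All Completions

*Proof of Theorem 6.1.* One inclusion is Theorem 3.3. For the other, let $B$ be a completion of rank at most $r$. Let $V$ be its column space, $y_j$ its columns, and $x_i$ the coordinate functionals on $V$.

For each node $v$, let $Y_v$ be the span of the $y_j$ with $j\in C_v$, and let $\varphi_v$ be restriction to $C_v^\circ$. This defines a model $M_v$ of $C_v$, and $M_u\preceq M_v$ along every arc. By (1), the function $b(v)=\dim Y_v$ is a potential, with $b(\mathsf t)=\operatorname{rank}B\le r$. After identifying $V$ with $\mathbb F^{b(\mathsf t)}$, these models, vectors and functionals are admissible choices in Algorithm 1. They produce $B$. ∎

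### 8.6. Beyond Finite Matrices

*Proof of Theorem 7.1.* The proof of Lemma 2.3(a) still gives $\beta(J)\le\operatorname{tmr}(A)\le\operatorname{mr}(A)$. We may therefore assume that $\beta(J)$ is finite.

Group the rows by their supports, and likewise the columns. There are finitely many groups, because $\Omega$ is a finite union of rectangles. Independent columns of a fully known rectangle are visibly independent, so every such rectangle has rank at most $\beta(J)$. In each group of rows we can thus select finitely many whose known parts span those of the whole group. Do the same for the columns, and let $A'$ be the finite partial submatrix on the selected rows and columns.

Express the known part of each row $i$ through the selected rows $k$ of its group, with coefficients $c_{ik}$. Do the same for each column $j$, with coefficients $d_{lj}$. If $(i,j)\in\Omega$, all the pairs $(k,l)$ involved also lie in $\Omega$, and
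$$A_{ij}=\sum_{k,l}c_{ik}A_{kl}d_{lj}.$$
Hence, for any completion $B'$ of $A'$, the kernel $B_{ij}=\sum_{k,l}c_{ik}B'_{kl}d_{lj}$ completes $A$ and has rank at most $\operatorname{rank}B'$. A visibly independent sequence for $A'$ is also one for $A$. Theorem 3.4 therefore gives
$$\operatorname{mr}(A)\le\operatorname{mr}(A')\le\beta(J).$$

In the Hermitian case, select the same indices for rows and columns, and take $c_{ik}=\overline{d_{ki}}$. Choose $B'$ by Theorem 4.2(b). Then $B$ is Hermitian, with $\pi(B)\le\pi(B')$ and $\nu(B)\le\nu(B')$. Every Hermitian completion of $A$ restricts to one of $A'$, so its indices are at least those of $B'$. Thus $B$ minimises both. ∎
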